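\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,geometry,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\E}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Int}{\operatorname{Int}}

\title{\textbf{Threshold dynamics of asymptotically periodic and asymptotically degenerate parabolic systems by the maximum principle}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ye and Zhao recently determined the long-time behavior of cooperative subhomogeneous parabolic systems with Dirichlet boundary conditions, when the coefficients become periodic in time or vanish in some or all directions. We give a short proof of their five main theorems. In the periodic regime, a quadratic correction of the principal eigenfunction gives persistence, and one sweeping argument identifies the limit. In the degenerate regimes, convergence follows from the periodic case by two comparisons with products of classical solutions and cut-off functions. The proofs need no chain transitive sets, fully nonlinear equations, domain perturbations or generalized subsolutions.
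\end{abstract}

\section{Introduction}

A reaction--diffusion model on a growing habitat becomes, in material coordinates, a system on a fixed domain with variable diffusion and drift. If the habitat settles into a periodic motion, the coefficients become periodic in time. If it expands without bound in some directions, the corresponding coefficients may tend to zero. Isotropic growth was studied by Lam, Zhao and Zhu \cite{LZZ}, and nonlocal and impulsive models in \cite{LYZ,Z26}. Ye and Zhao \cite{YZ} treated the general cooperative system
\begin{equation}\label{eq}
\left\{
\begin{aligned}
&u_t+A(t)u=f(x,t,u)&&\text{in }\Omega\times(0,\infty),\\
&u=0&&\text{on }\partial\Omega\times(0,\infty),
\end{aligned}
\right.
\end{equation}
where $\Omega\subset\R^n$ is a bounded domain, $u=(u_1,\dots,u_m)^\top$, and $A(t)$ acts on $u_i$ by
\[
A_i(t)=-\sum_{j,k}a^{(i)}_{jk}(x,t)\partial_{jk}+\sum_jb^{(i)}_j(x,t)\partial_j .
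\]
Theorems \ref{T1}--\ref{T5} below are theirs, and carry the same numbers as in \cite{YZ}. Our contribution is a simpler proof. The hypotheses are listed in the section devoted to each regime; they are those of \cite{YZ}, regrouped and with unused conditions omitted.

For vectors, $u\le v$ and $u\ll v$ denote weak and strict inequality in every component, and $u<v$ means $u\le v$, $u\ne v$. We fix $\bar u\gg0$ and put $\M=\{u\in\R^m:0\le u\le\bar u\}$ and $\one=(1,\dots,1)^\top$. The subscript in $C_0$ and $C_0^1$ indicates zero boundary values. In each regime, $\lambda^*$ is the principal eigenvalue of the limiting system linearized at zero; see \eqref{eig}.

\medskip
{\it Asymptotically time-periodic regime.}
Here \eqref{eq} approaches an $\omega$-periodic system
\begin{equation}\label{lim}
v_t+\tilde A(t)v=\tilde f(x,t,v)\ \text{ in }\Omega,\qquad v=0\ \text{ on }\partial\Omega .
\end{equation}
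Fix $r>n$ and $\gamma\in(\frac12+\frac n{2r},1)$. Let $X^\gamma\hookrightarrow C_0^1(\overline\Omega)^m$ be the fractional power space of the Dirichlet realization of $A(0)$ in $L^r(\Omega)^m$, with norm $\|\cdot\|_\gamma$.

\begin{theorem}\label{T1}
Suppose that \ref{A1}--\ref{A5} hold.
\begin{itemize}
\item[(a)] If $\lambda^*\ge0$, zero is globally asymptotically stable in $C_0(\overline\Omega,\M)$ for the maximum norm, and in $X^\gamma\cap C_0(\overline\Omega,\M)$ for $\|\cdot\|_\gamma$.
\item[(b)] If $\lambda^*<0$, system \eqref{lim} has exactly one positive $\omega$-periodic solution $v^*$ with values in $\M$. Moreover, $\|u(t)-v^*(t)\|_\gamma\to0$ as $t\to\infty$ whenever $u(0)\in C_0(\overline\Omega,\M)\setminus\{0\}$.
\end{itemize}
\end{theorem}

The proof in \cite{YZ} first establishes norm convergence of the evolution operators. It then applies the theories of asymptotically periodic semiflows, chain transitive sets and monotone subhomogeneous maps from \cite{Zbook}. Its subsolution contains a solution of a Pucci equation, which must be $C^2$ up to the boundary. That term absorbs the error $(A-\tilde A)\phi$ near $\partial\Omega$, where the principal eigenfunction $\phi$ vanishes.

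We use $\phi+\delta\phi^2$ instead. By the Hopf lemma it satisfies a strict inequality even on $\partial\Omega$, and such an inequality survives all small perturbations of the coefficients. A single comparison between entire solutions of \eqref{lim} then gives extinction, the critical case, and the existence, uniqueness and attractivity of $v^*$.

Both devices have precedents. The comparison is Krasnosel'ski\u\i's sweeping argument \cite{K}, in the form used for Liouville theorems in \cite{BHR,N}. Gaining strictness from a convex function of a subsolution is also familiar; see \cite[Section 3.2]{Hu} for a recent use against perturbations of the drift.

\medskip
{\it Asymptotically partially degenerate regime.}
Now $\Omega=\Omega_1\times\Omega_2$, $x=(y,z)$ and $A=A^{(1)}+A^{(2)}$. The operator $A^{(1)}$ differentiates in $y$. Its diffusion matrices have eigenvalues in $[\lambda_0\alpha(t),\Lambda_0\alpha(t)]$, its drifts are bounded by $\beta(t)$, and $\alpha,\beta\to0$. The operator $A^{(2)}$ and the reaction do not involve $y$, and are asymptotically periodic on $\Omega_2$. When $\lambda^*<0$, we write $w^*(z,t)$ for the periodic solution that Theorem \ref{T1} provides on $\Omega_2$.

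\begin{theorem}\label{T2}
Suppose that \ref{B1}--\ref{B3} hold.
\begin{itemize}
\item[(a)] If $\lambda^*\ge0$, zero is globally asymptotically stable in $C_0(\overline\Omega,\M)$.
\item[(b)] Let $\lambda^*<0$ and suppose that, for some $T>0$,
\begin{equation}\label{weak}
\limsup_{t\to\infty}\frac1T\int_t^{t+T}\frac{\beta(s)^2}{\alpha(s)}\,ds<-4\lambda_0\lambda^* .
\end{equation}
If $u(0)\in C_0(\overline\Omega,\M)\setminus\{0\}$, then $u(y,z,t)-w^*(z,t)\to0$ as $t\to\infty$, uniformly on $K\times\overline\Omega_2$ for each compact $K\subset\Omega_1$.
\end{itemize}
\end{theorem}

In the next result, every drift has component at least $\chi(t)>0$ in a direction $e$, and $d_e$ is the width of $\Omega_1$ in that direction.

\begin{theorem}\label{T3}
Suppose that \ref{B1}, \ref{B2}, \ref{B4} and \ref{B5} hold. Let $p=\chi/\alpha$ be locally absolutely continuous, and suppose that, for some $T>0$,
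\begin{equation}\label{strong}
\liminf_{t\to\infty}\frac1T\int_t^{t+T}\Big(\frac{\chi(s)^2}{\alpha(s)}-2d_e\big(p'(s)\big)_+\Big)\,ds>-4\Lambda_0\lambda^* .
\end{equation}
Then $u(t)\to0$ uniformly on $\overline\Omega$ whenever $u(0)\in C_0(\overline\Omega,\R^m_+)$.
\end{theorem}

As in \cite{YZ,Z26}, we multiply a cut-off function by a solution of the reduced system with an extra mortality term. For a vanishing multiple of the Laplacian, a compactly supported cut-off requires only a vanishing mortality \cite{Z26}. This can fail when there is a drift. Ye and Zhao therefore glue two subsolutions, work on smaller cross-sections, and pass to the limit in the domain. We take a second cut-off that stays positive, and use the first comparison only to supply its boundary values. Both steps are then applications of Theorem \ref{T1} on $\Omega_2$ itself. For Theorem \ref{T3} we keep the exponential weight of \cite{YZ}, but $\phi-\delta\phi^2$ plus a constant replaces their eigenfunction on an enlarged domain.

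\medskip
{\it Asymptotically fully degenerate regime.}
Finally, let all coefficients of $A$ tend to zero and let $f=f(t,u)$. The limiting system is $w'=\tilde f(t,w)$.

\begin{theorem}\label{T4}
Suppose that \ref{C1}--\ref{C3} hold.
\begin{itemize}
\item[(a)] If $\lambda^*\ge0$, zero is globally asymptotically stable in $C_0(\overline\Omega,\M)$.
\item[(b)] If $\lambda^*<0$, the limiting system has exactly one positive $\omega$-periodic solution $w^*$ in $\M$. If \eqref{weak} also holds for some $T>0$, then $u(\cdot,t)-w^*(t)\to0$ locally uniformly in $\Omega$ whenever $u(0)\in C_0(\overline\Omega,\M)\setminus\{0\}$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{T5}
Suppose that \ref{C1}, \ref{C2} and \ref{C4} hold, that $p=\chi/\alpha$ is locally absolutely continuous, and that \eqref{strong} holds for some $T>0$. Then $u(t)\to0$ uniformly on $\overline\Omega$ whenever $u(0)\in C_0(\overline\Omega,\R^m_+)$.
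\end{theorem}

Sections \ref{S2}, \ref{S3} and \ref{S4} treat the three regimes in turn.

\section{Asymptotically time-periodic regime}\label{S2}

Let $\partial\Omega$ be of class $C^{2+\theta}$, $0<\theta<1$. A matrix is called cooperative if its off-diagonal entries are nonnegative. The hypotheses are as follows, the last two being required at every $(x,t)$.
\begin{enumerate}[label=(A\arabic*),ref=(A\arabic*),leftmargin=*]
\item\label{A1} The coefficients of $A$ and $\tilde A$ belong to $C^{\theta,\theta/2}(\overline\Omega\times\R_+)$. The matrices $a^{(i)}$ and $\tilde a^{(i)}$ are symmetric, and the eigenvalues of $a^{(i)}$ lie in a fixed compact subset of $(0,\infty)$.
\item\label{A2} The functions $f,\tilde f,f_u,\tilde f_u$ are continuous on $\overline\Omega\times\R_+\times\R^m$. For each $T>0$, the functions $f(\cdot,\cdot,u)$, $\tilde f(\cdot,\cdot,u)$ and $\tilde f_u(\cdot,\cdot,0)$ belong to $C^{\theta,\theta/2}(\overline\Omega\times[0,T])$, uniformly for bounded $u$.
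\item\label{A3} Both $\tilde A$ and $\tilde f$ are $\omega$-periodic in $t$. As $t\to\infty$, the coefficients of $A-\tilde A$ and the function $f-\tilde f$ tend to zero, uniformly for $x\in\overline\Omega$ and bounded $u$.
\item\label{A4} The matrix $f_u$ is cooperative and irreducible on $\M$, $f(x,t,0)=0$, and $f_i\le0$ on the face $u_i=\bar u_i$ of $\M$. Also $sf(x,t,u)\le f(x,t,su)$ for $0<s<1$ and $0\ll u\in\M$.
\item\label{A5} The matrix $\tilde f_u$ is cooperative and irreducible on $\M$, and $s\tilde f(x,t,u)<\tilde f(x,t,su)$ for $0<s<1$ and $0\ll u\in\M$.
\end{enumerate}
We usually omit the arguments $(x,t)$, and write
\[
L=\partial_t+A(t),\qquad \tilde L=\partial_t+\tilde A(t),\qquad B=\tilde f_u(\cdot,\cdot,0).
\]
By \ref{A3}, $\tilde A$ is uniformly elliptic and $\tilde f(0)=0$. By continuity, and then by letting $s\downarrow0$,
\begin{equation}\label{subhom}
sf(u)\le f(su),\qquad f(u)\le f_u(0)u\qquad(u\in\M,\ 0\le s\le1),
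\end{equation}
and the same holds for $\tilde f$.

Let $d(x)=\operatorname{dist}(x,\partial\Omega)$, and let $P$ be the cone of nonnegative functions in $C_0^1(\overline\Omega)^m$. Every $Z\in C_0^1(\overline\Omega)^m$ satisfies $|Z_i|\le\|\nabla Z_i\|_\infty d$. The interior $\Int P$ consists of those $Z$ with $Z\ge cd\one$ for some $c>0$, and $c$ can be chosen uniformly near a compact subset of $\Int P$.

We use the following textbook facts. See \cite{DK,Hess,Lun} for (P1), \cite[Chapter 3]{PW} and \cite[Chapter 7]{Smith} for (P2) and (P3), and \cite[Chapter IV]{LSU} for (P4). The last two apply to $\tilde L$ as well as to $L$.
\begin{enumerate}[label=(P\arabic*),leftmargin=*]
\item {\it Well-posedness.} Each initial value in $C_0(\overline\Omega,\M)$ generates a unique global solution of \eqref{eq}. It stays in $\M$ and is $C^{2,1}$ up to $\partial\Omega$ after the initial time. On bounded time intervals it depends continuously on the initial value, both in $C_0$ and in $X^\gamma$.
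\item {\it Comparison.} Let a classical subsolution and a classical supersolution of $Lu=f(u)$ be continuous on a closed bounded cylinder, with values in $\M$. If the first lies below the second on the parabolic boundary, it does so everywhere.
\item {\it Strong maximum principle and Hopf lemma.} Let $Z\ge0$ satisfy $LZ\ge JZ$ in $\Omega\times(\tau',\tau]$, where $J$ is bounded, continuous, cooperative and irreducible. Then either $Z\equiv0$ there or $Z(\tau)\gg0$ in $\Omega$. In the second case $Z(\tau)\in\Int P$, provided $Z$ is $C^{2,1}$ up to $\partial\Omega$ and vanishes there.
\item {\it Linear estimates.} If $Z=0$ on $\partial\Omega$ and $1<q<\infty$, then
\[
\|Z\|_{W^{2,1}_q(\Omega\times(t,t+1))}\le C_q\sup_{\Omega\times(t-1,t+1)}\big(|Z|+|LZ|\big),
\]
with $C_q$ independent of $t$. If such a $Z\in W_q^{2,1}$ has $LZ\in C^{\theta,\theta/2}$, it is $C^{2,1}$ up to $\partial\Omega$ after the initial time.
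\end{enumerate}
We apply (P3) through the identity $f(U)-f(V)=J(U-V)$, where $J=\int_0^1f_u(V+s(U-V))\,ds$. This matrix is cooperative and irreducible for $U,V\in\M$, and likewise for $\tilde f$.

The principal eigenpair is given by the Krein--Rutman theorem. It consists of $\lambda^*\in\R$ and an $\omega$-periodic $\phi\in C^{2,1}(\overline\Omega\times\R)^m$ with
\begin{equation}\label{eig}
\tilde L\phi=(B+\lambda^*)\phi,\qquad \phi(t)\in\Int P\quad(t\in\R).
\end{equation}

\subsection{Entire solutions of the limiting system}

Let $\E$ be the set of solutions of \eqref{lim} in $C^{2,1}(\overline\Omega\times\R,\M)$. Let $\E_+$ consist of those $U\in\E$ for which $U\ge cd\one$ on $\Omega\times\R$ for some $c>0$.

\begin{lemma}\label{compact}
Let $u^k$ be solutions of \eqref{eq} with values in $\M$, and let $n_k\to\infty$ be integers. Then a subsequence of $u^k(\cdot+n_k\omega)$ converges in $C_{\rm loc}(\R,X^\gamma)$ to an element of $\E$. The same holds for $u^k\in\E$ and arbitrary integers $n_k$. Moreover, $\E$ is bounded in $L^\infty(\R,X^\gamma)$.
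\end{lemma}

\begin{proof}
Both $f$ and $\tilde f$ are bounded for $u\in\M$. By (P4), on any bounded interval $I$ the translates are eventually bounded in $W_q^{2,1}(\Omega\times I)$. For $q\ge r$ they are therefore bounded in $L^q(I,X^1)\cap W^{1,q}(I,X^0)$. This space embeds compactly in $C(\overline I,X^\gamma)$ when $1/q<1-\gamma$ \cite[Corollary 8]{Simon}. This gives the bound on $\E$ and, by a diagonal argument, a convergent subsequence. The subsequence also converges weakly in $W_q^{2,1}$, so by \ref{A3} its limit $U$ solves \eqref{lim}. For large $q$ we have $\tilde f(U)\in C^{\theta,\theta/2}$, and $U\in\E$ by (P4).
\end{proof}

\begin{lemma}\label{liouville}
The set $\E_+$ has at most one element. If $\lambda^*\ge0$, then $\E=\{0\}$.
\end{lemma}

\begin{proof}
Let $V\in\E$. Let $U$ be either an element of $\E_+$ or, when $\lambda^*\ge0$, a function $\varepsilon\phi\le\bar u$ with $\varepsilon>0$. In both cases $U\ge cd\one$ and $\tilde LU\ge\tilde f(U)$, by \eqref{subhom} and \eqref{eig}. It suffices to prove $V\le U$: the first assertion then follows by symmetry, and the second by letting $\varepsilon\downarrow0$.

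Let $s$ be the largest number in $[0,1]$ with $sV\le U$ on $\Omega\times\R$. Since $V$ is bounded in $C^1(\overline\Omega)^m$, we have $s>0$. Suppose that $s<1$. Then there are $n_k\in\mathbb Z$ and $\tau_k\in[0,\omega]$ with
\[
\big(U-(s+1/k)V\big)(n_k\omega+\tau_k)\notin P .
\]
Along a subsequence, $\tau_k\to\tau$, and the translates of $U$ and $V$ by $n_k\omega$ converge to some $U_\infty$ and $V_\infty$. This follows from Lemma \ref{compact}, or from periodicity in the case of $\varepsilon\phi$. We still have $U_\infty\ge cd\one$. The function $Z=U_\infty-sV_\infty$ is nonnegative, $Z(\tau)\notin\Int P$, and
\begin{equation}\label{sweep}
\tilde LZ\ge\big[\tilde f(U_\infty)-\tilde f(sV_\infty)\big]+\big[\tilde f(sV_\infty)-s\tilde f(V_\infty)\big].
\end{equation}
The first bracket has the form $JZ$ and the second is nonnegative. By (P3), $Z\equiv0$ in $\Omega\times(\tau-1,\tau]$. On this set $V_\infty=U_\infty/s\gg0$, and \eqref{sweep} reads $\tilde f(sV_\infty)\le s\tilde f(V_\infty)$. This contradicts \ref{A5}.
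\end{proof}

\subsection{Strict barriers and threshold dynamics}

Write $\phi^2=(\phi_1^2,\dots,\phi_m^2)^\top$. The next lemma uses only \eqref{eig}. Its point is that the inequalities remain strict on $\partial\Omega$.

\begin{lemma}\label{barrier}
Let $\varepsilon>0$. For small $\delta>0$, the functions $\psi^\pm=\phi\pm\delta\phi^2$ satisfy $\psi^\pm\ge\phi/2$ and
\[
\tilde L\psi^+\ll(B+\lambda^*+\varepsilon)\psi^+,\qquad
\tilde L\psi^-\gg(B+\lambda^*-\varepsilon)\psi^-\qquad\text{on }\overline\Omega\times\R .
\]
\end{lemma}

\begin{proof}
The function $g=(\tilde L-B-\lambda^*)\phi^2$ is continuous and periodic. On $\partial\Omega$ we have $\phi=0$ and $\nabla\phi_i\ne0$, so
\[
g_i=-2\,\tilde a^{(i)}\nabla\phi_i\cdot\nabla\phi_i<0 .
\]
Hence $\phi_i$ is bounded away from zero on the compact set $\{g_i\ge0\}\cap(\overline\Omega\times[0,\omega])$. For small $\delta$ we therefore have $\delta g\ll\varepsilon\phi/2$ and $\psi^\pm\ge\phi/2$ on $\overline\Omega\times\R$. Thus $\pm(\tilde L-B-\lambda^*)\psi^\pm=\delta g\ll\varepsilon\psi^\pm$.
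\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
(a) We claim that $\|u(t)\|_\gamma\to0$ uniformly over all solutions with values in $\M$. Otherwise $\|u^k(t_k)\|_\gamma\ge c>0$ for some solutions $u^k$ and times $t_k\to\infty$. Lemma \ref{compact} with $n_k=\lfloor t_k/\omega\rfloor$ then gives a nonzero element of $\E$, contrary to Lemma \ref{liouville}. Uniform attraction, together with continuous dependence on bounded time intervals, gives stability in both norms.

(b) Lemma \ref{barrier} with $\varepsilon=-\lambda^*$ gives $\tilde L\psi^+\ll B\psi^+$ on $\overline\Omega\times\R$. By compactness and periodicity, the gap has a positive lower bound. Since $\tilde f(\eta\psi^+)/\eta\to B\psi^+$ uniformly as $\eta\downarrow0$, we can fix $\eta,c>0$ such that $\Psi=\eta\psi^+$ takes values in $\M$ and
\[
\tilde L\Psi\le\tilde f(\Psi)-c\one\qquad\text{on }\overline\Omega\times\R .
\]
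By \ref{A3}, there is $t_1>0$ such that $L\Psi\le f(\Psi)$ for $t\ge t_1$.

Let $u(0)\ne0$. By (P3), $u(t_1)\ge\sigma\Psi(t_1)$ for some $\sigma\in(0,1)$. By \eqref{subhom}, $\sigma\Psi$ is also a subsolution, so $u\ge\sigma\Psi\ge\sigma\eta\phi$ for $t\ge t_1$. Hence every subsequential limit of $u(\cdot+k\omega)$ lies in $\E_+$. By Lemmas \ref{compact} and \ref{liouville}, $\E_+$ has exactly one element $v^*$, and
\[
u(\cdot+k\omega)\to v^*\quad\text{in }C([0,\omega],X^\gamma).
\]
Since $v^*(\cdot+\omega)\in\E_+$, the function $v^*$ is $\omega$-periodic, and $\|u(t)-v^*(t)\|_\gamma\to0$. Finally, any positive $\omega$-periodic solution with values in $\M$ lies in $\E_+$ by (P3), and so equals $v^*$.
\end{proof}

The same proof applies to solutions that start at any fixed positive time.

\section{Asymptotically partially degenerate regime}\label{S3}

Let $\Omega=\Omega_1\times\Omega_2$, where $\Omega_j\subset\R^{n_j}$ are bounded $C^{2+\theta}$ domains, and write $x=(y,z)$. Let $A=A^{(1)}+A^{(2)}$, where $A^{(1)}$ differentiates only in $y$ and $A^{(2)}$ only in $z$. In this section $a^{(i)}$ and $b^{(i)}$ denote the coefficients of $A_i^{(1)}$, which may depend on $(y,z,t)$.
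\begin{enumerate}[label=(B\arabic*),ref=(B\arabic*),leftmargin=*]
\item\label{B1} For each $T>0$, the coefficients $a^{(i)},b^{(i)}$ belong to $C^{\theta,\theta/2}(\overline\Omega\times[0,T])$. Each $a^{(i)}$ is symmetric with eigenvalues in $[\lambda_0\alpha(t),\Lambda_0\alpha(t)]$, where $\lambda_0,\Lambda_0>0$ and $\alpha$ is positive and continuous. Both $\alpha(t)$ and $\beta(t)=\sqrt{n_1}\max_{i,j}\|b_j^{(i)}(\cdot,t)\|_\infty$ tend to zero as $t\to\infty$.
\item\label{B2} The operator $A^{(2)}$ and the reaction $f$ are independent of $y$. Together with their limits $\tilde A^{(2)}$ and $\tilde f$, they satisfy \ref{A1}--\ref{A3} on $\Omega_2$.
\item\label{B3} The reactions $f$ and $\tilde f$ satisfy \ref{A4} and \ref{A5}.
\end{enumerate}
Solutions of \eqref{eq} are continuous on $\overline\Omega\times[0,\infty)$ and $C^{2,1}$ in $\Omega\times(0,\infty)$. The invariance of $\M$, (P2) and the interior part of (P3) need no boundary regularity, so they hold on $\Omega$. The symbols $d$, $\phi$ and $\psi^\pm$ now refer to $\Omega_2$.

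We compare $u$ with solutions of
\begin{equation}\label{red}
w_t+A^{(2)}(t)w=f(z,t,w)-h(t)w\ \text{ in }\Omega_2,\qquad w=0\ \text{ on }\partial\Omega_2,
\end{equation}
where $h\ge0$ is locally $C^{\theta/2}$ and has a finite limit $h_\infty$. The reactions $f-hw$ and $\tilde f-h_\infty w$ again satisfy \ref{A2}--\ref{A5}. Thus Theorem \ref{T1} applies to \eqref{red}, with principal eigenvalue $\lambda^*+h_\infty$.

\begin{lemma}\label{product}
Let $u$ and $w$ solve \eqref{eq} and \eqref{red} for $t\ge\tau$, with values in $\M$. Let $D$ be a ball with $\overline D\subset\Omega_1$, and let $\varrho\in C^{2,1}(\overline D\times[\tau,\infty),[0,1])$ satisfy
\[
\varrho_t+A_i^{(1)}\varrho\le h\varrho\qquad(1\le i\le m).
\]
If $\varrho w\le u$ for $t=\tau$ and for $y\in\partial D$, then $\varrho w\le u$ on $\overline D\times\overline\Omega_2\times[\tau,\infty)$.
\end{lemma}

\begin{proof}
By \eqref{subhom},
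\[
(\partial_t+A_i)(\varrho w_i)=(\varrho_t+A_i^{(1)}\varrho-h\varrho)w_i+\varrho f_i(w)\le f_i(\varrho w).
\]
Both $\varrho w$ and $u$ vanish for $z\in\partial\Omega_2$, so (P2) applies.
\end{proof}

Condition \eqref{weak} enters only through the next lemma. A high power of a function vanishing on the boundary is also used in \cite{YZ}. On a ball one can take the usual quadratic, as in \cite{BNV}. The time factor is a variant of the corrector of Nadin and Rossi \cite[Lemma 3.2]{NR}.

\begin{lemma}\label{cutoff}
Assume \eqref{weak}, and let $D$ be a ball with $\overline D\subset\Omega_1$. There are $\kappa\in(0,-\lambda^*)$, $t_1>0$ and $\varrho\in C^{2,1}(\overline D\times[t_1,\infty),[0,1])$ such that $\varrho_t+A_i^{(1)}\varrho\le\kappa\varrho$ for all $i$. The function $\varrho$ vanishes on $\partial D$ and has a positive lower bound on $K\times[t_1,\infty)$ for each compact $K\subset D$.
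\end{lemma}

\begin{proof}
Write $D=\{|y-y_0|<R\}$. Put $\zeta=1-|y-y_0|^2/R^2$ and $g=|\nabla\zeta|/\zeta$, so that $g^2=4R^{-2}(\zeta^{-2}-\zeta^{-1})$. For an integer $N>2$,
\begin{align*}
\frac{A_i^{(1)}\zeta^N}{\zeta^N}
&=\frac{2N\operatorname{tr}a^{(i)}}{R^2\zeta}+N\frac{b^{(i)}\cdot\nabla\zeta}{\zeta}-N(N-1)\frac{a^{(i)}\nabla\zeta\cdot\nabla\zeta}{\zeta^2}\\
&\le N\big[\beta g-(N-2)\lambda_0\alpha g^2\big]+N\alpha\Big[\frac{2n_1\Lambda_0}{R^2\zeta}-\lambda_0g^2\Big].
\end{align*}
The brackets are strictly concave quadratics in $g$ and in $1/\zeta$, respectively. Maximizing them gives
\[
A_i^{(1)}\zeta^N\le H(t)\zeta^N,\qquad H=\frac N{N-2}\,\frac{\beta^2}{4\lambda_0\alpha}+C_N\alpha,
\]
with a constant $C_N>0$. Since $\alpha\to0$, condition \eqref{weak} lets us fix $N$, then $\kappa\in(0,-\lambda^*)$ and $t_1>0$, such that $\int_t^{t+T}H\le\kappa T$ for $t\ge t_1$. Set
\[
Q(t)=\frac1T\int_t^{t+T}(t+T-s)H(s)\,ds .
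\]
For $t\ge t_1$ we have $0\le Q\le\kappa T$ and $Q'+H=\frac1T\int_t^{t+T}H\le\kappa$. Hence $\varrho=e^{Q-\kappa T}\zeta^N$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Maxima and minima of vectors are taken componentwise. Let $\overline w$ solve \eqref{red} with $h=0$ and $\overline w(z,0)=\max_{y\in\overline\Omega_1}u(y,z,0)$. Then $0\le u\le\overline w$ by (P2), so (a) follows from Theorem \ref{T1}(a).

For (b), let $D_1,D_2,D_3$ be concentric balls of strictly increasing radii, with $\overline D_3\subset\Omega_1$. By a finite covering, it suffices to treat $K=\overline D_1$.

\medskip
{\noindent\it Step 1.}
Take $\kappa,t_1,\varrho$ from Lemma \ref{cutoff} with $D=D_3$. Let $w$ solve \eqref{red} with $h=\kappa$ and
\[
w(z,t_1)=\min_{y\in\overline D_3}u(y,z,t_1).
\]
This initial value lies in $C_0(\overline\Omega_2,\M)$ and is nonzero by (P3). Lemma \ref{product} gives $u\ge\varrho w$. Since $\lambda^*+\kappa<0$, Theorem \ref{T1}(b) shows that $w$ and $\overline w$ both approach positive periodic solutions in $C^1(\overline\Omega_2)^m$. Hence $w\ge cd\one$ and $\overline w\le Cd\one$ for large $t$, with constants $c,C>0$. Consequently there are $\sigma\in(0,1)$ and $t_2>t_1$ such that
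\begin{equation}\label{persist}
u\ge\sigma\overline w\qquad\text{on }\overline D_2\times\overline\Omega_2\times[t_2,\infty).
\end{equation}

{\noindent\it Step 2.}
Choose a smooth $\varrho_1:\overline D_2\to[\sigma,1]$ equal to $1$ on $\overline D_1$ and to $\sigma$ on $\partial D_2$. Put
\[
h(t)=\sigma^{-1}\max_i\|A_i^{(1)}(t)\varrho_1\|_{C(\overline D_2\times\overline\Omega_2)} .
\]
Then $A_i^{(1)}\varrho_1\le h\varrho_1$. By \ref{B1}, $h$ is locally $C^{\theta/2}$ and tends to zero. Let $\underline w$ solve \eqref{red} with this $h$ and with $\underline w(t_2)=\sigma\overline w(t_2)\ne0$. By comparison, $\underline w\le\overline w$. Thus \eqref{persist} gives $\varrho_1\underline w\le\sigma\overline w\le u$ for $t=t_2$ and for $y\in\partial D_2$. Lemma \ref{product} yields
\[
\underline w\le u\le\overline w\qquad\text{on }\overline D_1\times\overline\Omega_2\times[t_2,\infty).
\]
By Theorem \ref{T1}(b), both $\underline w-w^*$ and $\overline w-w^*$ tend to zero uniformly.
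\end{proof}

For extinction caused by the drift, \ref{B3} is replaced by two conditions.
\begin{enumerate}[label=(B\arabic*),ref=(B\arabic*),leftmargin=*,start=4]
\item\label{B4} We have $f(0)=0$, the matrix $f_u$ is cooperative on $\R^m_+$, and $sf(u)\le f(su)$ for $0<s<1$ and $u\gg0$. The matrix $B=\tilde f_u(\cdot,\cdot,0)$ is cooperative and irreducible, and $f_u(z,t,0)-B(z,t)\to0$ uniformly in $z$ as $t\to\infty$.
\item\label{B5} For some unit vector $e\in\R^{n_1}$, some $t_0\ge0$ and some positive function $\chi$ on $[t_0,\infty)$, we have $b^{(i)}\cdot e\ge\chi(t)$ on $\overline\Omega\times[t_0,\infty)$ for every $i$.
\end{enumerate}
Put $d_e=\max_{\overline\Omega_1}y\cdot e-\min_{\overline\Omega_1}y\cdot e$. Under \ref{B4}, solutions with nonnegative initial values stay nonnegative and satisfy $Lu\le f_u(0)u$.

\begin{proof}[Proof of Theorem \ref{T3}]
Choose $\kappa>-\lambda^*$ such that $4\Lambda_0\kappa$ is smaller than the left side of \eqref{strong}. Lemma \ref{barrier} with $\varepsilon=\kappa+\lambda^*$ gives $(\partial_t+\tilde A^{(2)})\psi^-\gg(B-\kappa)\psi^-$ on $\overline\Omega_2\times\R$, with a uniform gap. For small $\eta>0$ and large $t_1>t_0$, the function $\Psi=\psi^-+\eta\one\ge\eta\one$ therefore satisfies
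\begin{equation}\label{super}
\Psi_t+A^{(2)}\Psi\gg\big(f_u(0)-\kappa\big)\Psi\qquad(t\ge t_1).
\end{equation}
Put $\mu=p/(2\Lambda_0)$ and $\xi(y)=y\cdot e-\max_{y'\in\overline\Omega_1}y'\cdot e\in[-d_e,0]$. Following \cite{YZ}, define
\[
\Phi=\exp\big(\mu(t)\xi(y)-G(t)\big),\qquad
G(t)=\int_{t_1}^t\Big(\frac{\chi^2}{4\Lambda_0\alpha}-d_e(\mu')_+-\kappa\Big)\,ds .
\]
The function $G$ is continuous, and $G(t+T)-G(t)\ge c>0$ for large $t$. Hence $\Phi\le e^{-G}\to0$. By \ref{B1} and \ref{B5},
\[
A_i^{(1)}\Phi\ge(\mu\chi-\Lambda_0\alpha\mu^2)\Phi=\frac{\chi^2}{4\Lambda_0\alpha}\Phi .
\]
Since $\mu$ need not be $C^1$, we use the lower left Dini derivative $\partial_t^-$. The function $\mu\xi+d_e\int_{t_1}^t(\mu')_+$ is nondecreasing in $t$, and $\chi^2/\alpha=p^2\alpha$ is continuous. Therefore
\[
\partial_t^-\Phi+A_i^{(1)}\Phi\ge\kappa\Phi\qquad\text{for every }t>t_1 .
\]

Choose $M$ so large that $Z=M\Phi\Psi-u\gg0$ at $t=t_1$. We also have $Z\gg0$ on $\partial\Omega$, and \eqref{super} gives $\partial_t^-Z+AZ\gg f_u(0)Z$. Suppose that there is a first time at which some $Z_i$ vanishes, necessarily at an interior point. At that point $\partial_t^-Z_i+A_iZ_i\le0\le(f_u(0)Z)_i$, a contradiction. Thus $0\le u\le M\Phi\Psi\to0$.
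\end{proof}

\section{Asymptotically fully degenerate regime}\label{S4}

This is the situation of Section \ref{S3} with $\Omega_1=\Omega$ and no variable $z$.
\begin{enumerate}[label=(C\arabic*),ref=(C\arabic*),leftmargin=*]
\item\label{C1} The operator $A=A^{(1)}$ satisfies \ref{B1} with $n_1=n$.
\item\label{C2} The functions $f,\tilde f,f_u,\tilde f_u$ are continuous on $\R_+\times\R^m$, and $\tilde f$ is $\omega$-periodic in $t$. Uniformly for bounded $u$, the function $f$ is locally $C^{\theta/2}$ in $t$, and $f-\tilde f\to0$ as $t\to\infty$.
\item\label{C3} Conditions \ref{A4} and \ref{A5} hold.
\item\label{C4} Conditions \ref{B4} and \ref{B5} hold.
\end{enumerate}

\begin{proof}[Proof of Theorems \ref{T4} and \ref{T5}]
Read Section \ref{S2} with $L=\tilde L=\mathrm d/\mathrm dt$, $X^\gamma=\R^m$, $P=\R^m_+$ and $d\equiv1$. Then (P1)--(P3) are the standard properties of cooperative irreducible ordinary differential systems \cite[Chapters 3 and 4]{Smith}. The eigenpair \eqref{eig} comes from the Perron--Frobenius theorem for the monodromy matrix. Lemma \ref{compact} follows from the Arzel\`a--Ascoli theorem and the integral form of the equation, and the inequalities of Lemma \ref{barrier} hold with $\psi^\pm=\phi$. None of these facts requires H\"older continuity of $\tilde f$.

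Under \ref{C3}, the proofs of Lemma \ref{liouville} and Theorem \ref{T1} are unchanged. So Theorem \ref{T1} holds for $w'=f(t,w)-h(t)w$, with initial values in $\M$. With this equation in place of \eqref{red}, the proof of Theorem \ref{T2} gives Theorem \ref{T4}. Under \ref{C4}, inequality \eqref{super} holds for large $t$ with $\Psi=\phi$ and $A^{(2)}=0$. The rest of the proof of Theorem \ref{T3} then gives Theorem \ref{T5}.
\end{proof}

\end{document}
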